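\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Short proofs of toral restriction estimates]
{Short proofs of restriction estimates for toral eigenfunctions on totally geodesic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Huang and Zhang on the $L^2$ restriction of eigenfunctions of the flat torus $\T^d$ to totally geodesic submanifolds. The reduction to lattice points in bands is one application of Plancherel's theorem, and the bounds for rational submanifolds come from Parseval's identity on a subtorus. The explicit bounds follow from a single integer determinant, which also strengthens them. For every hyperplane in $\T^d$, we obtain the upper bound conjectured by Bourgain and Rudnick up to a factor $(\log\lambda)^{(d-1)/2}$. On $\T^3$, the bounds $\lambda^{1/3+\eps}$ for geodesics and $\lambda^{1/12+\eps}$ for planes become $\lambda^{1/4}\log\lambda$ and $\log\lambda$.
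\end{abstract}

\maketitle

\section{Introduction}
Consider a closed Riemannian manifold $M$ of dimension $d\ge2$, a smooth submanifold $\Sigma$ of dimension $k$ and codimension $m=d-k$, and a solution of $-\Delta e_\lambda=\lambda^2e_\lambda$ with $\lambda\ge2$. The general restriction estimates of Burq--G\'erard--Tzvetkov \cite{BGT} and Hu \cite{Hu} read
\begin{equation}\label{BGT}
\|e_\lambda\|_{L^2(\Sigma)}\le C\|e_\lambda\|_{L^2(M)}\times
\begin{cases}
\lambda^{\frac14},& m=1,\\
\lambda^{\frac12}(\log\lambda)^{\frac12},& m=2,\\
\lambda^{\frac{m-1}2},& m\ge3.
\end{cases}
\end{equation}
The round sphere shows that the powers of $\lambda$ cannot be lowered in general. On the flat torus $\T^d=\R^d/(2\pi\Z)^d$ much more is expected.

\begin{conjecture}[Bourgain--Rudnick \cite{BR}]\label{conj}
For each real analytic hypersurface $\Sigma\subset\T^d$, the ratio $\|e_\lambda\|_{L^2(\Sigma)}/\|e_\lambda\|_{L^2(\T^d)}$ is bounded independently of the eigenfunction.
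\end{conjecture}

This is known for hypersurfaces of nonvanishing curvature when $d=2,3$ \cite{BR}, and for the paraboloid when $d=4$ \cite{Dem}. The flat case was taken up by Huang and Zhang \cite{HZ}. Their main results are a reduction of the problem to counting lattice points in bands, explicit estimates on $\T^3$, and essentially optimal estimates for rational submanifolds \cite[Theorems 3, 4, 6]{HZ}. Zhang and Zhu \cite{ZZ} later removed a logarithm from the reduction and obtained explicit estimates in all dimensions.

In this paper we reprove all six theorems of \cite{HZ} by shorter arguments. No result of \cite{HZ} or \cite{ZZ} is used. Apart from basic Fourier analysis and linear algebra, we need only the divisor bound and the factorization of ideals in a quadratic field, and these enter only in the proof of \eqref{rat2} below.

We keep the notation of \cite{HZ}. Write $\lambda S^k\subset\R^{k+1}$ for the sphere of radius $\lambda$ about the origin. Let $N_{k,\lambda}$ be the largest number of points of $\Z^{k+1}$ in a \textbf{cap} $\{x\in\lambda S^k:|x-\lambda\zeta|\le\lambda^{1/2}\}$, where $|\zeta|=1$. A \textbf{unit band} is a set
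\[B(u,x_0)=\{x\in\lambda S^{d-1}:|u\cdot(x-x_0)|\le1\},\qquad |u|=1.\]
Bands with normals $u_1,\dots,u_k$ are \textbf{transverse} if $\det[u_i\cdot u_j]\ge\nu^2$, where $\nu=(d-k+1)^{-k/2}$. Let $A_{k,d,\lambda}$ be the largest number of points of $\Z^d$ common to $k$ transverse unit bands. Multiplying the size of the caps or bands by a constant changes these numbers by bounded factors.

As in \cite{HZ}, totally geodesic submanifolds are bounded and have unit measure. Precisely, $\Sigma$ is a piece of an affine plane $x_0+V$, with $1\le k=\dim V\le d-1$, of measure one and of diameter at most a fixed number $R\ge\sqrt d$. Such a piece covers each point of the torus $O(1)$ times, so we may integrate over it in $\R^d$. The constants in $\ls$, $\gs$, $\approx$ and $O(\cdot)$ depend only on $d$, $R$ and $\eps$, unless stated otherwise.

\subsection{Two dimensional case}
The first statement contains Theorems 1 and 2 of \cite{HZ}.

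\begin{theorem}\label{thm2d}
For every geodesic segment $\gamma\subset\T^2$,
\begin{equation}\label{T2}
\|e_\lambda\|_{L^2(\gamma)}\ls\sqrt{N_{1,\lambda}}\,\|e_\lambda\|_{L^2(\T^2)},
\end{equation}
and for each $\lambda$ the two sides are comparable for some $\gamma$ and $e_\lambda\ne0$. If $\Gamma$ is a full closed geodesic of slope $p/q$ in lowest terms, then
\begin{equation}\label{T2rat}
\|e_\lambda\|^2_{L^2(\Gamma)}\le\pi^{-1}\sqrt{p^2+q^2}\,\|e_\lambda\|^2_{L^2(\T^2)}.
\end{equation}
\end{theorem}

\subsection{Higher dimensional cases}
Let $d\ge2$ be arbitrary. We begin with the reduction to lattice points.

\begin{theorem}\label{thmred}
Every totally geodesic $\Sigma\subset\T^d$ of dimension $k$ satisfies
\begin{equation}\label{red}
\|e_\lambda\|_{L^2(\Sigma)}\ls\sqrt{A_{k,d,\lambda}}\,\|e_\lambda\|_{L^2(\T^d)}.
\end{equation}
For each $\lambda$ and $k$, each of the relations
\begin{align}
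\|e_\lambda\|_{L^2(\Sigma)}&\approx\sqrt{A_{k,d,\lambda}}\,\|e_\lambda\|_{L^2(\T^d)},\label{sharpA}\\
\|e_\lambda\|_{L^2(\Sigma)}&\approx\sqrt{N_{d-k,\lambda}}\,\|e_\lambda\|_{L^2(\T^d)}\label{sharpN}
\end{align}
holds for some such $\Sigma$ and some $e_\lambda\ne0$.
\end{theorem}

This contains Theorems 3 and 5 of \cite{HZ}, where \eqref{red} has an extra factor $(\log\lambda)^{k/2}$ from a dyadic decomposition. That factor was removed in \cite[Theorem 2.5]{ZZ} by means of a band-limited majorant and Schur's test. Our proof rests on the same principle, in the form of Gallagher's lemma \cite[Lemma 1]{Gal}, which turns it into a one-line computation. The examples for \eqref{sharpA} and \eqref{sharpN} are those of \cite{HZ,ZZ}.

\begin{theorem}\label{thmexp}
Every totally geodesic $\Sigma\subset\T^d$ of codimension $m$ satisfies
\begin{align}
\|e_\lambda\|_{L^2(\Sigma)}&\ls(\log\lambda)^{\frac{d-1}2}\|e_\lambda\|_{L^2(\T^d)}&&\text{if }m=1,\label{exp1}\\
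\|e_\lambda\|_{L^2(\Sigma)}&\ls\lambda^{\frac m2-\frac34}(\log\lambda)^{\frac{d-1}2}\|e_\lambda\|_{L^2(\T^d)}&&\text{if }m\ge2.\label{exp2}
\end{align}
\end{theorem}

On $\T^3$ the bounds are $\log\lambda$ for planes and $\lambda^{1/4}\log\lambda$ for geodesics. They imply \cite[Theorem 4]{HZ}, which gives $\lambda^{1/12+\eps}$ and $\lambda^{1/3+\eps}$. For $d\ge4$, \cite[Theorem 1.3]{ZZ} gives $\lambda^{1/8+\eps}$ when $m=1$ and $\lambda^{3/8+\eps}$ when $m=2$. Theorem \ref{thmexp} matches or improves the exponents there except in the range $m\ge(d+3)/2$, where \cite{ZZ} reaches the optimal exponent $m/2-1$. By \eqref{sharpN}, deleting the logarithm from \eqref{exp1} would settle the open problem of whether $N_{1,\lambda}$ is bounded.

The earlier proofs on $\T^3$ cover the lattice points by planes, using volumes of convex hulls \cite{HZ} or Minkowski's second theorem \cite{ZZ}. They then need a bound for the lattice points on a circle that is uniform in its plane and center; see \cite[Lemma 4]{HZ} and the more direct proof in \cite[Section 2.1]{Dem}. We replace both steps by Lemma \ref{tube}, whose only arithmetic input is that a nonzero integer has absolute value at least one. The use of a determinant of monomials comes from Bombieri and Pila \cite{BP}, with antecedents in Fekete \cite{Fek} and Jarn\'ik \cite{Jar}. For $d=2$ the lemma is the known bound $N_{1,\lambda}\ls\log\lambda$ of \cite[Lemma 2.1]{BR2}, which is closely related to the work of Cilleruelo and C\'ordoba \cite{CC}. For $d\ge3$ it appears to be new.

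\begin{theorem}\label{thmrat}
Suppose that $\Sigma\subset\T^d$ is totally geodesic of codimension $m$, and that its direction $V$ is defined by rational linear equations. Then, for all $\eps>0$ and with constants depending also on $V$,
\begin{align}
\|e_\lambda\|_{L^2(\Sigma)}&\ls\|e_\lambda\|_{L^2(\T^d)}&&\text{if }m=1,\label{rat1}\\
\|e_\lambda\|_{L^2(\Sigma)}&\ls\lambda^{\frac{m-2}2+\eps}\|e_\lambda\|_{L^2(\T^d)}&&\text{if }m\ge2.\label{rat2}
\end{align}
\end{theorem}

This is \cite[Theorem 6]{HZ}, and \eqref{rat1} is Conjecture \ref{conj} for rational hyperplanes. The original proof uses the discrete Hilbert transform for \eqref{rat1}, and the band decomposition together with three lemmas on heights and circles for \eqref{rat2}. Here the familiar device of integrating over the closed subtorus containing $\Sigma$ replaces the analysis. An orthogonal integer basis of $V^\perp$ then makes the counting problem diagonal, so that no centers or heights have to be computed.

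\section{Proof of the two dimensional case}\label{sec2}
The two lemmas of this section contain all the analysis in the paper. Their proofs do not depend on the dimension, so we give them for every $d\ge2$. Write
\[e_\lambda(x)=\sum_{n\in\E}c_ne^{in\cdot x},\qquad \E=\Z^d\cap\lambda S^{d-1},\qquad \|e_\lambda\|_{L^2(\T^d)}^2=(2\pi)^d\sum_{n\in\E}|c_n|^2.\]
Let $\Pi_V$ be the orthogonal projection onto $V$, and put
\[M(V)=\max\{\#S:\ S\subset\E,\ \diam\Pi_VS\le1\}.\]
We often use the fact that a set of diameter $O(1)$ splits into $O(1)$ sets of any fixed smaller diameter. In particular, $\#S\ls M(V)$ whenever $S\subset\E$ and $\diam\Pi_VS\ls1$.

\subsection{Proof of \eqref{T2} and its sharpness}

\begin{lemma}\label{sieve}
Let $\Sigma$ be totally geodesic with direction $V$.
\begin{enumerate}
\item[(i)] Every eigenfunction satisfies $\|e_\lambda\|^2_{L^2(\Sigma)}\ls M(V)\|e_\lambda\|^2_{L^2(\T^d)}$.
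\item[(ii)] If $\emptyset\ne S\subset\E$ and $\diam\Pi_VS\ls1$, then $\|e_\lambda\|^2_{L^2(\Sigma)}\approx\#S\,\|e_\lambda\|^2_{L^2(\T^d)}$ for some $e_\lambda\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a translation, $\Sigma\subset\{x\in V:|x|\le R\}$.

(i) Let $\chi$ be the indicator function of $\{\xi\in V:|\xi|\le1/(2R)\}$. Then $\phi(x)=\int_V\chi(\xi)\cos(x\cdot\xi)\,d\xi$ is $\gs1$ on $\Sigma$, and
\[\phi(x)e_\lambda(x)=\int_Ve^{ix\cdot\xi}\sum_{n\in\E}c_n\chi(\xi-\Pi_Vn)\,d\xi,\qquad x\in V.\]
For each $\xi$ the sum has at most $M(V)$ nonzero terms. By Plancherel and Cauchy--Schwarz,
\[\int_\Sigma|e_\lambda|^2\ls\int_V|\phi e_\lambda|^2=(2\pi)^k\int_V\Big|\sum_nc_n\chi(\xi-\Pi_Vn)\Big|^2d\xi\ls M(V)\sum_n|c_n|^2.\]

(ii) Choose $S'\subset S$ with $\#S'\approx\#S$ and $\diam\Pi_VS'\le1/R$. Take $e_\lambda=\sum_{n\in S'}e^{in\cdot x}$, so that $\|e_\lambda\|^2_{L^2(\T^d)}\approx\#S$. At any $x\in\Sigma$ the phases $n\cdot x$ differ from one another by at most $1$. Hence $(\cos1)\#S'\le|e_\lambda(x)|\le\#S'$, and $\|e_\lambda\|^2_{L^2(\Sigma)}\approx(\#S)^2$.
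\end{proof}

Now let $d=2$, let $w$ be a unit normal to the line $V$, and suppose $\diam\Pi_VS\le1$. If $n,n'\in S$ and $n\cdot w$, $n'\cdot w$ have the same sign, then
\[|(n-n')\cdot w|^2\le|(n\cdot w)^2-(n'\cdot w)^2|=\big||\Pi_Vn|^2-|\Pi_Vn'|^2\big|\le2\lambda.\]
So $S$ is covered by $O(1)$ caps, and $M(V)\ls N_{1,\lambda}$. This gives \eqref{T2}. Conversely, in any dimension the points $n$ of the cap centered at $\lambda\zeta$ satisfy
\begin{equation}\label{cap}
\zeta\cdot n=\lambda-\frac{|n-\lambda\zeta|^2}{2\lambda}\in[\lambda-\tfrac12,\lambda].
\end{equation}
Sharpness therefore follows from Lemma \ref{sieve}(ii) with $V=\R\zeta$.

\subsection{Proof of \eqref{T2rat}}
When $V$ is rational, only the exact fibers of $\Pi_V$ matter. Put
\[F(V)=\max_{\xi\in V}\#\{n\in\E:\Pi_Vn=\xi\}.\]

\begin{lemma}\label{subtorus}
If $V$ is rational and $T$ is the image of $x_0+V$ in $\T^d$, then
\[\frac1{|T|}\int_T|e_\lambda|^2\le F(V)\sum_{n\in\E}|c_n|^2.\]
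If $V$ is a hyperplane, then $F(V)\le2$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_k$ be a basis of the lattice $V\cap\Z^d$. The map $t\mapsto x_0+\sum t_ja_j$ is a bijection from $\T^k$ onto $T$ with constant Jacobian. In the variable $t$, the function $e^{in\cdot x}$ has frequency $(a_1\cdot n,\dots,a_k\cdot n)\in\Z^k$. Two such frequencies agree exactly when the projections $\Pi_Vn$ agree. By Parseval and Cauchy--Schwarz,
\[\frac1{|T|}\int_T|e_\lambda|^2=\sum_{\xi}\Big|\sum_{\Pi_Vn=\xi}c_ne^{in\cdot x_0}\Big|^2\le F(V)\sum_n|c_n|^2.\]
For a hyperplane the fibers are lines, and a line meets a sphere at most twice.
\end{proof}

The geodesic $\Gamma$ has length $2\pi\sqrt{p^2+q^2}$, so \eqref{T2rat} is the case $d=2$ of the lemma.

\section{Proof of the higher dimensional cases}

\subsection{Proof of Theorem \ref{thmred}}
~\\
\noindent\textbf{Proof of \eqref{red}.}
Let $u_1,\dots,u_k$ be an orthonormal basis of $V$. A set $S\subset\E$ with $\diam\Pi_VS\le1$ lies in the transverse bands $B(u_j,n_0)$, for any $n_0\in S$. Thus $M(V)\le A_{k,d,\lambda}$, and Lemma \ref{sieve}(i) applies.

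\medskip\noindent\textbf{Proof of \eqref{sharpA}.}
Let $S$ consist of $A_{k,d,\lambda}$ lattice points common to $k$ transverse bands, and let $V$ be the span of the normals $u_j$. Their Gram matrix has trace $k$ and determinant at least $\nu^2$, so its eigenvalues are at least $\nu^2k^{1-k}$. Hence $|\Pi_Vz|^2\ls\sum_j(u_j\cdot z)^2$ for all $z$, and $\diam\Pi_VS\ls1$. Apply Lemma \ref{sieve}(ii) to a unit cube $\Sigma\subset V$.

\medskip\noindent\textbf{Proof of \eqref{sharpN}.}
Let $S$ consist of $N_{d-k,\lambda}$ lattice points in a cap of $\lambda S^{d-k}\subset\R^{d-k+1}\times\{0\}$, centered at $\lambda\zeta$. Let $V$ be spanned by $\zeta$ and the last $k-1$ coordinate vectors. Then $\diam\Pi_VS\le\frac12$ by \eqref{cap}, and Lemma \ref{sieve}(ii) applies again. (If $N_{d-k,\lambda}=0$, take instead $e_\lambda=\sin(n\cdot x)$ and $\Sigma\subset n^\perp$, for any $n\in\E$.)

\subsection{Proof of Theorem \ref{thmrat}}
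Constants may now depend on $V$. Lemma \ref{subtorus} gives \eqref{rat1} at once, and reduces \eqref{rat2} to the bound $F(V)\ls\lambda^{m-2+\eps}$ for $m\ge2$.

By the Gram--Schmidt process over $\mathbb Q$, the space $V^\perp$ has an orthogonal basis $b_1,\dots,b_m$ of integer vectors. A point $n\in\E$ with $\Pi_Vn=\xi$ is determined by the integers $y_j=b_j\cdot n=O(\lambda)$, and
\[\frac{y_1^2}{|b_1|^2}+\dots+\frac{y_m^2}{|b_m|^2}=\lambda^2-|\xi|^2.\]
Fix $y_3,\dots,y_m$, which can be done in $O(\lambda^{m-2})$ ways, and multiply by $|b_1|^2|b_2|^4$. With $X=|b_2|^2y_1$, $Y=y_2$ and $D=|b_1|^2|b_2|^2$, the equation becomes
\begin{equation}\label{norm}
X^2+DY^2=K.
\end{equation}
Here $K$ is fixed, and it is an integer with $0\le K\ls\lambda^2$ if there is any solution.

It remains to show that \eqref{norm} has $O(\lambda^\eps)$ integer solutions. This is classical, and we recall the reason. We may assume $K\ge1$. In the ring of integers of $\mathbb Q(\sqrt{-D})$, ideals factor uniquely into primes, each rational prime is a product of at most two prime ideals, and there are at most six units \cite[Chapters 12--13]{IR}. So $(K)$ has at most $\tau(K)^2$ ideal divisors, where $\tau$ is the divisor function. For each solution, $X+Y\sqrt{-D}$ generates one of them. There are thus at most $6\tau(K)^2$ solutions, and the divisor bound $\tau(K)\ls K^{\eps}$, valid for every $\eps>0$ \cite[p.~296]{Apo}, completes the proof.

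\section{Explicit estimates}
By Lemma \ref{sieve}(i), Theorem \ref{thmexp} follows from the two bounds for $M(V)$ proved in this section. The idea is that for homogeneous polynomials, the equation of the sphere allows us to replace $y^2$ by $-|x|^2$ at the cost of terms of lower degree. Here $y$ is the long coordinate of a thin tube and $x$ is the short one. A determinant does not see the lower degree terms.

\begin{lemma}\label{tube}
For every hyperplane $V\subset\R^d$ we have $M(V)\ls(\log\lambda)^{d-1}$.
\end{lemma}

\begin{proof}
It suffices to bound the size $N$ of a nonempty set $S\subset\E$ with $\diam\Pi_VS\le\frac12$. Pick $n_0\in S$ and let $Z=S-n_0\subset\Z^d$. Write points of $\R^d$ as $z=x+yw$, where $x\in V$, $y\in\R$, and $w$ is a unit normal to $V$. On $Z$ we have
\begin{equation}\label{Z}
|x|\le\tfrac12,\qquad |y|\le2\lambda,\qquad |z|^2=-2n_0\cdot z.
\end{equation}

\emph{Step 1. On $Z$, a monomial $f$ of degree $j$ in $z_1,\dots,z_d$ differs from a real polynomial of degree less than $j$ by at most $5\lambda2^{-j}$.}

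For $j=0$ use the zero polynomial. For $j\ge1$, divide $f$, as a polynomial in $y$, by $y^2+|x|^2=|z|^2$:
\[f(x+yw)=(y^2+|x|^2)\,g+P(x)+yQ(x).\]
Here $g,P,Q$ are real polynomials, and $g$ is zero or homogeneous of degree $j-2$. By \eqref{Z}, the first term agrees on $Z$ with $-2(n_0\cdot z)g$, whose degree is less than $j$. To bound the remainder, take $x\ne0$ and substitute $y=i|x|$:
\[P(x)+i|x|Q(x)=f(x+i|x|w).\]
Since $x/|x|$ and $w$ are orthonormal, each coordinate of $x+i|x|w$ has modulus at most $|x|$. Therefore $|P(x)|\le|x|^j$ and $|Q(x)|\le|x|^{j-1}$, and by continuity this holds at $x=0$ too. On $Z$ we get $|P+yQ|\le(1+4\lambda)2^{-j}\le5\lambda2^{-j}$.

\emph{Step 2. The determinant.}
List all monomials in order of nondecreasing degree. Discard each one whose restriction to $Z$ is a linear combination of those before it. Every function on a finite set is a polynomial, so exactly $N$ monomials $f_1,\dots,f_N$ remain, of degrees $j_1\le\dots\le j_N$ say. The $N\times N$ matrix with columns $f_s|_Z$ is invertible and has integer entries.

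On $Z$, any polynomial of degree less than $j_s$ is a combination of $f_1,\dots,f_{s-1}$. By Step 1, column operations that preserve the determinant make all entries of the $s$th column at most $5\lambda2^{-j_s}$ in absolute value. Hence
\[1\le|\det|\le N!\prod_{s=1}^N5\lambda2^{-j_s}\le(5\lambda N)^N2^{-(j_1+\dots+j_N)}.\]
So the average of the $j_s$ is at most $L=\log_2(5\lambda N)$, and at least $N/2$ of the $f_s$ have degree at most $2L$.

\emph{Step 3. Counting dimensions.}
The last equation in \eqref{Z} lets us eliminate $z_d^2$ from any polynomial without raising its degree. Thus on $Z$ the polynomials of degree at most $2L$ are spanned by at most $2(2L+1)^{d-1}$ monomials. The $f_s$ are independent on $Z$, so $N\le4(2L+1)^{d-1}$. Finally $L\ls\log\lambda$, because $N\le(2\lambda+1)^d$.
\end{proof}

Lemma \ref{tube} proves \eqref{exp1}. For \eqref{exp2} we cover a band by tubes that follow the tangent lines of a circle. This takes the place of the shell decomposition in \cite[Lemma 3.8]{ZZ}.

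\begin{lemma}\label{cover}
If $V$ has codimension $m\ge2$, then $M(V)\ls\lambda^{m-\frac32}(\log\lambda)^{d-1}$.
\end{lemma}

\begin{proof}
Fix a two dimensional subspace $W\subset V^\perp$. A set $S\subset\E$ with $\diam\Pi_VS\le1$ splits into $O(\lambda^{m-2})$ parts whose projections to $W^\perp$ have diameter $O(1)$. Consider one part, and put $p=\Pi_Wn$. As $n$ ranges over the part, $|p|^2=\lambda^2-|\Pi_{W^\perp}n|^2$ varies by $O(\lambda)$. Let $\rho\le\lambda$ be the least value of $|p|$. Each $p$ can then be written as
\[p=\rho\theta+t\theta^\perp,\qquad t^2=|p|^2-\rho^2\ls\lambda,\]
for some orthonormal basis $\theta,\theta^\perp$ of $W$ depending on $p$.

Fix $O(\lambda^{1/2})$ unit vectors $\omega\in W$ such that every $\theta$ makes an angle $\alpha\le\lambda^{-1/2}$ with one of them. For that $\omega$,
\[|n\cdot\omega-\rho|=|p\cdot\omega-\rho|\le\rho(1-\cos\alpha)+|t|\sin\alpha\ls1.\]
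The points assigned to a given $\omega$ therefore project to a set of diameter $O(1)$ in the hyperplane $W^\perp\oplus\R\omega$. By Lemma \ref{tube} there are $O((\log\lambda)^{d-1})$ of them. Summing over $\omega$ and over the parts proves the lemma, and with it Theorem \ref{thmexp}.
\end{proof}

\end{document}
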